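# Short Proofs for the Compression of Tabular Data with Latent Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Weiner studied lossless compression of random tables whose entries are independent given hidden row and column labels. They bounded the rate of finite-state encoders, computed the Lempel-Ziv rate exactly, and showed that spectral estimation of the labels attains the entropy.

We give short proofs of all three results, using only standard inequalities. The finite-state bound gets a smaller error term, and the Lempel-Ziv theorem loses a non-degeneracy assumption. For the spectral scheme, one resolvent identity replaces a general entrywise perturbation theorem. We also show that the hypotheses of this last result need a correction for very unbalanced tables.

## 1 Introduction

A universal code attains the entropy rate of every stationary ergodic source [CT06]. A table read row by row falls outside this theory, because entries in the same column stay correlated even though they end up far apart. Montanari and Weiner [MW23] measured the resulting loss in a model with latent variables attached to rows and columns. Their main result has three parts:

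1. A finite-state encoder that cannot store a row gains nothing from the column latents (their Theorem 5.4).
2. Lempel-Ziv coding has an explicit limiting rate, which in general exceeds the entropy (their Theorem 5.6).
3. Estimating the latents spectrally and compressing block by block attains the entropy (their Theorem 5.8).

We prove each part from a single observation.

For the first, a finite-state encoder is a one-to-one code on each row once its starting state is known. This avoids empirical distributions of subwords.

For the second, we lay a fixed grid of windows over the table and ask which windows have occurred before. This bounds the number of phrases from both sides, and we never estimate the length of a phrase. A count of typical words and a union bound replace the six lemmas on match lengths and hitting times in [MW23].

For the third, we compare a singular vector with a family of vectors that has boundedly many parameters and is independent of a given row. This gives a self-bounding inequality for the entrywise error. The original proof instead invokes the main perturbation theory of [AFWZ20]. We need neither that theory nor the Davis-Kahan theorem.

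Our first two theorems imply the corresponding statements of [MW23]. The third uses a modified signal condition, because the printed conditions are not sufficient in general. They do imply ours when the dimensions are comparable. They also do so when the dimensions are polynomially related and the numerical encoding of the symbols is fixed. Proposition 3.4 proves both the implication and the counterexample.

Section 2 recalls the model and Section 3 states the results. The proofs are in Appendices A to D.

### 1.1 Related work

The model and the three statements come from [MW23], and we know of no other proof of them. We retain two ideas from that paper: separating matches according to whether they share columns, and comparing the latent-based scheme with an oracle through Fano's inequality. Universal compression of stochastic block models is studied by other methods in [BWWW20].

The classical encoders are due to Ziv and Lempel [ZL77, ZL78]. Wyner and Ziv [WZ94] used intervals of fixed length to bound the sliding-window rate from above for ergodic sources. Raskhodnikova et al. [RRRS13] related the number of phrases to the number of distinct substrings. Our Lemma B.1 is an elementary relative of both arguments. Lemma A.1 is the usual converse for one-to-one codes (see [AO94] and [MW23, Appendix C]) with side information added.

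Leave-one-out arguments for eigenvectors appear in [ZB18, AFWZ20, BV23]. Resolvents of minors are a standard route to delocalization [ESY09], and our Lemma C.1 combines them with a net. Other approaches use series expansions [EBW18] or polynomial approximation [MZ23], at the price of extra logarithmic factors. Qing [Qin26] proves exact recovery in bipartite networks for a different algorithm, under conditions that involve the condition number.

### 1.2 Notations

Logarithms and entropies are in base 2. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\sigma_k(\cdot)$ is the $k$-th largest singular value.

Besides the Hoeffding, Chernoff, Weyl and Fano inequalities, we use Bernstein's inequality in the form of [Tro12, Theorem 1.6]. Let $Z_t$ be independent centered $d_1\times d_2$ random matrices with $\|Z_t\|\le R$. If $\|\sum_t\mathbb E Z_tZ_t^{\mathsf T}\|\vee\|\sum_t\mathbb E Z_t^{\mathsf T}Z_t\|\le v$, then
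$$\mathbb P\Big(\Big\|\sum_tZ_t\Big\|\ge y\Big)\le(d_1+d_2)\exp\Big(-\frac{y^2}{2v+2Ry/3}\Big).\tag{1.1}$$

## 2 A probabilistic model

Let $\mathcal X$ and $\mathcal L$ be finite alphabets, with $|\mathcal X|\ge2$ and $|\mathcal L|=k$. The row latents $\mathbf u=(u_i)_{i\le m}$ are i.i.d. with law $q_{\rm r}$ on $\mathcal L$. Independently, the column latents $\mathbf v=(v_j)_{j\le n}$ are i.i.d. with law $q_{\rm c}$. Given the latents, the table $\mathbf X\in\mathcal X^{m\times n}$ has independent entries $X_{ij}\sim Q(\cdot|u_i,v_j)$.

We set $N=mn$ and let $(X,U,V)$ have the law of $(X_{11},u_1,v_1)$. The rate of an encoder $\phi$ is
$$\mathsf R_\phi=\frac{\mathsf{len}(\phi(\mathbf X))}{N\log|\mathcal X|}.$$

**Remark 2.1.** Given $\mathbf u$, the columns $(v_j,X_{1j},\dots,X_{mj})$, $j\le n$, are i.i.d. In particular, a row with latent $u$ is an i.i.d. sample from $Q_u:=\sum_vq_{\rm c}(v)Q(\cdot|u,v)$.

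## 3 Theoretical analysis

### 3.1 Classical compression schemes

Both encoders in this subsection read the table row by row, as a string $X_1,\dots,X_N$.

#### 3.1.1 Finite state encoders

A finite-state encoder has a finite state set $\Sigma$ and a fixed initial state. The current symbol and state determine a binary output string and the next state. The encoder is *information lossless* if distinct inputs of equal length always have distinct outputs.

**Theorem 3.1.** *For all $m,n$, every information lossless finite-state encoder $\phi$ satisfies*
$$\mathbb E\,\mathsf R_\phi\ge\frac{H(X|U)}{\log|\mathcal X|}-\frac{\log|\Sigma|+\log(n\log|\mathcal X|+2)}{n\log|\mathcal X|}.$$

**Remark 3.1.** Put $r=\log|\Sigma|/(n\log|\mathcal X|)$. Theorem 5.4 of [MW23] assumes $|\Sigma|\ge|\mathcal X|$ and $r\le1/9$, and has the error term $10\sqrt r\log(n\log|\Sigma|)$. These assumptions force $n\ge9$. Our error term is then at most $r[1+\log(n\log|\Sigma|+2)]\le2r\log(n\log|\Sigma|)$, which is smaller.

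#### 3.1.2 Lempel-Ziv

Call a segment of the string *old* if the same word also occurs at an earlier starting position, with overlaps allowed. Otherwise call it *new*.

The encoder of [MW23] parses the string from left to right. The next phrase is the longest old segment starting at the current position, or a single symbol if there is none. A phrase of length $L$ costs $\lceil\log(N+|\mathcal X|)\rceil+2\lfloor\log L\rfloor+1$ bits. The plain encoding, of length at least $N\log|\mathcal X|$, is used if it is shorter than the total cost.

**Theorem 3.2.** *Fix $\mathcal X,\mathcal L,Q,q_{\rm r},q_{\rm c}$, and let $m,n\to\infty$ with $\log m/\log n\to\alpha\in(0,\infty)$. Then*
$$\lim\mathbb E\,\mathsf R_{\sf LZ}=\sum_{u\in\mathcal L}\frac{q_{\rm r}(u)}{\log|\mathcal X|}\Big[H(X|U=u)\wedge\frac{1+\alpha}{\alpha}H(X|U=u,V)\Big].$$

This is Theorem 5.6 of [MW23] without its assumption that $\max Q(x|u,v)<1$.

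### 3.2 Latent-based compression

Let $k\ge2$. Fix a map $\psi:\mathcal X\to[-1,1]$, a threshold $\theta\in(0,1]$ and a lossless base compressor $\mathsf Z$. The scheme is as follows.

1. Let the columns of $A\in\mathbb R^{m\times k}$ and $B\in\mathbb R^{n\times k}$ be the top $k$ left and right singular vectors of $M=(\psi(X_{ij}))$. Denote the rows of $A$ and $B$ by $a_i$ and $b_j$.
2. Join $i$ and $i'$ if $\|a_i-a_{i'}\|\le\theta(\|a_i\|+\|a_{i'}\|)/2$. The connected components define $\hat{\mathbf u}$. Obtain $\hat{\mathbf v}$ from $B$ in the same way.
3. Output a header of at most $\ell_{\rm hdr}$ bits, then $\mathsf Z(\hat{\mathbf u})$ and $\mathsf Z(\hat{\mathbf v})$, then $\mathsf Z$ applied to each of the $k^2$ estimated blocks in row-first order.

As in [MW23], the rate $\mathsf R_{\rm lat}$ is capped at $1$. We also set it to $1$ if either graph has more than $k$ components. Labels are assigned to components so as to minimize the lengths of $\mathsf Z(\hat{\mathbf u})$ and $\mathsf Z(\hat{\mathbf v})$. Any assignment will do if lengths are invariant under renaming symbols, as the proof in [MW23] assumes.

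For a family $\mathscr P$ of laws on an alphabet $\mathcal A$, the redundancy of $\mathsf Z$ is
$$\Delta(N_0;\mathscr P)=\sup_{\ell\ge N_0}\max_{q\in\mathscr P}\frac{\mathbb E_{Y\sim q^{\otimes\ell}}\,\mathsf{len}(\mathsf Z(Y))-\ell H(q)}{\ell\log|\mathcal A|}.$$
It is nonnegative, by Lemma A.1 with $\ell\to\infty$. Let $\mathscr Q=\{Q(\cdot|u,v)\}_{u,v}$, let $\Psi_{uv}=\mathbb E[\psi(X)|U=u,V=v]$, and define
$$\mu=\sigma_k(\Psi),\qquad\nu=\max_{u,v}|\Psi_{uv}|,\qquad\sigma^2=\max_{u,v}\mathrm{Var}(\psi(X)|U=u,V=v).$$

**Theorem 3.3.** *There is a constant $C=C(k,c_0,\theta)$ with the following property. Suppose that $2\le m\le n$, that $q_{\rm r}(u)\wedge q_{\rm c}(u)\ge c_0>0$ for all $u$, and that*
$$\mu\ge C\Big(\sigma\sqrt{\frac{\log n}{m}}+\frac{\log n}{m}\Big).\tag{3.1}$$
*Then all latents are recovered up to relabeling with probability at least $1-1/N$, and*
$$\mathbb E\,\mathsf R_{\rm lat}\le\frac{H(\mathbf X)}{N\log|\mathcal X|}+\frac{\ell_{\rm hdr}+2\log N}{N}+\Delta(c_0^2N/4;\mathscr Q)+2\Delta(m;\{q_{\rm r},q_{\rm c}\}).\tag{3.2}$$

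**Remark 3.2.** Theorem 5.8 of [MW23] has $10\log N/N$ and $k^2\Delta(cN;\mathscr Q)$ as its second and third terms. Its proof allots $4\log N$ bits to the header, and with that allowance (3.2) implies its bound. We keep $\ell_{\rm hdr}$ explicit because listing all segment lengths takes $O(k^2\log N)$ bits.

We follow that proof in taking $m\le n$, transposing the table otherwise. We also follow it in using $k$ singular vectors, although the pseudocode in [MW23] lists $k-1$.

In place of (3.1), the hypotheses printed in [MW23] are
$$\sigma\ge c\sqrt{\frac{\log n}{n}},\qquad\nu\le c\,\sigma\sqrt{\log n},\qquad\mu\ge C'\Big(\sigma\sqrt{\frac{\log n}{m}}\vee\frac{\log n}{\sqrt{mn}}\Big).\tag{3.3}$$

**Proposition 3.4.**

*(a) For $C'$ large enough, (3.3) implies (3.1) if $m/n$ is bounded below. The same holds if $\psi$ is fixed and $m\ge(\log n)^2$. In both cases $Q$ may depend on $n$.*

*(b) For every choice of $c,C',\theta$, there are instances that satisfy (3.3) and violate the rate bound of [MW23, Theorem 5.8].*

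## 4 Discussion and extensions

The two terms in Theorem 3.2 correspond to two pools of earlier segments. About $N$ of them can match a window through the row latent alone, and about $m$ can also exploit its column latents. The proof uses nothing else about the geometry of the table.

Condition (3.1) requires no lower bound on $\sigma$ and no bound on the condition number of $\Psi$. Its constant depends on $k$, partly through the size of a net, and we have not tried to optimize it.

## Appendix A. Proofs for finite state encoders

**Lemma A.1.** *Let $Y\in\mathcal A$ and $S$ be finitely valued random variables. For each value $s$ of $S$, let $F_s:\mathcal A\to\{0,1\}^*$ be injective. Then*
$$\mathbb E\,\mathsf{len}(F_S(Y))\ge H(Y)-H(S)-\log(\log|\mathcal A|+2).$$

*Proof.* Let $t=\lceil\log|\mathcal A|\rceil$ and $L=\mathsf{len}(F_S(Y))\wedge t$. Given $S$ and $L$, the variable $Y$ has at most $2^L$ possible values. Hence $H(Y)\le H(S)+H(L)+\mathbb EL$, and $H(L)\le\log(t+1)$. ∎

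*Proof of Theorem 3.1.* Let $Y$ be row $i$, and let $S$ be the state in which the encoder enters it. From any reachable state, the map from the row to its output is injective. Otherwise, prepending an input that leads to this state would contradict losslessness. By Remark 2.1, $H(Y)\ge H(Y|u_i)=nH(X|U)$. Apply Lemma A.1 with $H(S)\le\log|\Sigma|$, and sum over the rows. ∎

## Appendix B. Proofs for Lempel-Ziv coding

Put $\gamma=\alpha/(1+\alpha)$, so that $m=N^{\gamma+o(1)}$ and $n=N^{1-\gamma+o(1)}$. Define
$$h_u=H(X|U=u),\qquad g_u=H(X|U=u,V),\qquad r_u=h_u\wedge(g_u/\gamma).$$
Let $P$ be the number of phrases.

**Lemma B.1.** *For any family of disjoint segments, called windows,*
$$\#\{\text{new windows}\}\le P\le\#\{\text{old windows}\}+\#\{\text{positions outside the old windows}\}.$$

*Proof.* Every subsegment of an old segment is old. A window in which no phrase starts lies inside a phrase of length at least two, so it is old. This gives the lower bound.

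If a phrase starts inside an old window, the rest of that window is old, so the greedy phrase covers it. Hence at most one phrase starts in each old window. This gives the upper bound. ∎

**Lemma B.2.** *Fix $u\in\mathcal L$ and $t>0$, and let $\ell=\lceil(\log N)/t\rceil$. Cut each row with latent $u$, starting from the left, into $\lfloor n/\ell\rfloor$ windows of length $\ell$. The following hold conditionally on $\mathbf u$, uniformly in $\mathbf u$ and in the window.*

*(a) If $t>r_u$, the expected number of new windows is $O(N^{1-c})$ for some $c>0$.*

*(b) If $t<r_u$, each window is old with probability $o(1)$.*

*Proof.* Consider a window that occupies the set of columns $J$ and carries the word $Y$. By Remark 2.1, $Y$ has law $p=Q_u^{\otimes\ell}$. Given $\mathbf v$ as well, it has law $p_J=\bigotimes_{j\in J}Q(\cdot|u,v_j)$. For a small fixed $\varepsilon>0$, call the window *typical* if
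$$|\log p(Y)+\ell h_u|\le\varepsilon\ell\qquad\text{and}\qquad|\log p_J(Y)+\ell g_u|\le\varepsilon\ell.$$
The pairs $(Y_j,v_j)$ are i.i.d. with a fixed finite range. Each logarithm is therefore a sum of $\ell$ bounded i.i.d. terms, with mean $-h_u$ or $-g_u$ respectively. By Hoeffding's inequality, a window is atypical with probability $O(N^{-c})$ for some $c>0$.

(a) New windows carry distinct words. Typical windows carry at most $2^{\ell(h_u+\varepsilon)}$ different words in all. Given $\mathbf v$, they also carry at most $2^{\ell(g_u+\varepsilon)}$ different words for each of the at most $n$ sets $J$. So the number of new typical windows is at most
$$2^{\ell(h_u+\varepsilon)}\wedge n2^{\ell(g_u+\varepsilon)}=N^{(h_u+\varepsilon)/t+o(1)}\wedge N^{1-\gamma+(g_u+\varepsilon)/t+o(1)}.$$
Since $t>h_u$ or $\gamma t>g_u$, one of the exponents is below $1$ for small $\varepsilon$. The atypical windows add $O(N^{1-c})$ in expectation.

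(b) Let the window start at position $s$. For each $s'<s$, we bound the probability that the window is typical and equals the segment of length $\ell$ starting at $s'$.

Suppose first that this segment avoids the columns $J$. It is then independent of $Y$ by Remark 2.1, so the probability is at most $2^{-\ell(h_u-\varepsilon)}$.

At most $2\ell m$ values of $s'$ remain. For these, condition also on $\mathbf v$ and $X_1,\dots,X_{s-1}$, so that $Y$ has law $p_J$. The equations $X_{s+j}=X_{s'+j}$, $0\le j<\ell$, determine $Y$ recursively, even if the segments overlap. So the probability is at most $2^{-\ell(g_u-\varepsilon)}$.

Altogether, the window is old with probability at most
$$O(N^{-c})+N2^{-\ell(h_u-\varepsilon)}+2\ell m\,2^{-\ell(g_u-\varepsilon)}.$$
Since $t<h_u$ and $\gamma t<g_u$, this tends to zero for small $\varepsilon$. ∎

*Proof of Theorem 3.2.* Let $\Lambda$ be the total cost of the phrases. Their lengths sum to $N$, and $\log L\le\log\log N+L/\log N$. Hence, deterministically,
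$$P\log N\le\Lambda\le(1+o(1))P\log N+2N/\log N.\tag{B.1}$$
Given numbers $t_u\ge0$, cut the rows with latent $u$ as in Lemma B.2 with $t=t_u$. Use no windows in those rows if $t_u=0$. Let $W$ be the number of windows and $F$ the number of new ones. Then
$$\mathbb EW=\Big(\sum_uq_{\rm r}(u)t_u+o(1)\Big)\frac{N}{\log N}.\tag{B.2}$$

For the upper bound, fix $\delta\in(0,1)$ and take $t_u=r_u+\delta$. Lemma B.1 gives $P\le W+O((F+m)\log N)$. By Lemma B.2(a), the last term has expectation $o(N/\log N)$. So (B.1) and (B.2) give
$$\limsup\mathbb E\Lambda/N\le\sum_uq_{\rm r}(u)r_u+\delta.$$

For the lower bound, take $t_u=(1-\delta)r_u$. Lemma B.1 and (B.1) give $F\log N\le\Lambda$. Since $t_u\le\log|\mathcal X|$, we also have $F\log N\le W\log N\le N\log|\mathcal X|$. The output therefore has at least $F\log N$ bits, whether or not the plain encoding is used. By Lemma B.2(b), $\mathbb EF=(1-o(1))\mathbb EW$. So (B.2) gives
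$$\liminf\mathbb E\,\mathsf R_{\sf LZ}\ge(1-\delta)\sum_uq_{\rm r}(u)r_u/\log|\mathcal X|.$$
Letting $\delta\to0$ completes the proof. ∎

## Appendix C. Proofs for latent-based encoders

Throughout, $K$ denotes constants that depend only on $k$ and $c_0$ and may change from line to line. The constant $C$ is chosen last.

Let $m_u$ and $n_v$ be the sizes of the true row and column classes. Let $\mathcal G$ be the event that $m_u\ge c_0m/2$ and $n_v\ge c_0n/2$ for all $u,v$. Since $\mu\le k$, condition (3.1) gives $n\ge m\ge(C/k)\log n$. In particular $m$ and $n$ are large, and Chernoff's bound gives $\mathbb P(\mathcal G^c)\le2ke^{-c_0m/8}\le n^{-3}$.

### C.1 An entrywise bound

Let $\mathcal V\subset\mathbb R^{m+n}$ be the space of vectors that are constant on each row class and on each column class. On $\mathcal G$ it has dimension $2k$.

**Lemma C.1.** *Condition on latents in $\mathcal G$. With probability at least $1-2n^{-3}$, the following holds for every pair $w=(w_{\rm r},w_{\rm c})$ of unit singular vectors of $M$ with singular value $s\ge\sigma_k(M)$. There is $x\in\mathcal V$ such that $|w_i-x_i|\le K/(C\sqrt m)$ on the row coordinates and $|w_i-x_i|\le K/(C\sqrt n)$ on the column coordinates.*

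*Proof.* **Signal and noise.** Write $M=M_*+E$, where $(M_*)_{ij}=\Psi_{u_iv_j}$. The entries of $E$ are independent and centered, are bounded by $2$, and have variance at most $\sigma^2$. Put $\beta=\sigma\sqrt{\log n}+(\log n)/\sqrt m$, so that (3.1) reads $\mu\sqrt m\ge C\beta$.

We have $M_*=L\Psi R^{\mathsf T}$, where the membership matrices satisfy $L^{\mathsf T}L=\mathrm{diag}(m_u)$ and $R^{\mathsf T}R=\mathrm{diag}(n_v)$. Hence
$$\sigma_k(M_*)\ge\tfrac{c_0}{2}\mu\sqrt{mn}\ge\tfrac{c_0}{2}C\beta\sqrt n.$$
Let $\rho=K_0\beta\sqrt n$, with $K_0\ge1$ a large absolute constant. Then $\rho\ge K_0(\sigma\sqrt{n\log n}+\log n)$. By (1.1), with probability at least $1-n^{-3}$ the symmetric matrix
$$D=\frac1\rho\begin{pmatrix}0&E\\E^{\mathsf T}&0\end{pmatrix}$$
has norm at most $1$. On this event, Weyl's inequality gives $\tau:=\rho/s\le K/C\le1/2$. The singular vector equations read
$$w=x+\delta,\qquad\delta=\tau Dw,\qquad x=s^{-1}(M_*w_{\rm c},\,M_*^{\mathsf T}w_{\rm r})\in\mathcal V.$$
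Since $\|w\|=\sqrt2$, we have $\|x\|\le3$. As $x$ is constant on classes,
$$|x_i|\le K/\sqrt m\ \text{ on rows},\qquad|x_i|\le K/\sqrt n\ \text{ on columns}.\tag{C.1}$$

**Independent test vectors.** Let $d_i$ be the $i$-th column of $D$, and let $D_i$ be $D$ with row and column $i$ set to zero. For $t\in[0,1/2]$ and $y\in\mathcal V$ with $\|y\|\le3$, define
$$z_i(t,y)=(I-tD_i)^{-1}y,$$
or $z_i(t,y)=0$ if $\|D_i\|>1$. This vector is independent of $d_i$ and has norm at most $6$. It is $2$-Lipschitz in $y$ and $12$-Lipschitz in $t$.

Fix a $(1/n)$-net of the pairs $(t,y)$, of size at most $(Kn)^{2k+1}\le n^K$. Apply the scalar case of (1.1) conditionally on $D_i$, and take a union bound. With probability at least $1-n^{-3}$, for every $i$ and every $z=z_i(t,y)$ with $(t,y)$ in the net,
$$|\langle d_i,z\rangle|\le\frac K\rho\big(\sigma\sqrt{\log n}+\|z\|_\infty\log n\big)\le K\,\frac{1+\sqrt m\,\|z\|_\infty}{\sqrt n}.\tag{C.2}$$

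**The self-bounding inequality.** Work on both events, so that $\|D_i\|\le\|D\|\le1$ and $\|d_i\|\le1$. Since $D=D_i+d_ie_i^{\mathsf T}+e_id_i^{\mathsf T}$ and $\delta_i=\tau\langle d_i,w\rangle$, we have the identity
$$(I-\tau D_i)w=x+\tau w_id_i+\delta_ie_i.$$
Hence $\|w-z_i(\tau,x)\|\le2(\tau|w_i|+|\delta_i|)\le|x_i|+3|\delta_i|$. Rounding $(\tau,x)$ to the net gives a vector $z$ that satisfies (C.2) and
$$\|w-z\|\le|x_i|+3|\delta_i|+14/n.$$
By (C.1), it follows that $\|z\|_\infty\le K/\sqrt m+4\|\delta\|_\infty$. Therefore
$$|\delta_i|\le\tau\big(|\langle d_i,z\rangle|+\|w-z\|\big)\le\frac KC\Big(\frac{1+\sqrt m\,\|\delta\|_\infty}{\sqrt n}+|x_i|+|\delta_i|\Big).\tag{C.3}$$
Maximizing over $i$ and using $m\le n$ gives $\|\delta\|_\infty\le(K/C)(1/\sqrt m+\|\delta\|_\infty)$. Thus $\sqrt m\,\|\delta\|_\infty\le1$ for large $C$.

Substitute this into (C.3) and absorb the last term on the left. We obtain $|\delta_i|\le(K/C)(1/\sqrt n+|x_i|)$, and (C.1) completes the proof. ∎

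### C.2 Proof of Theorem 3.3

**Exact recovery.** We treat the rows, since the argument for the columns is identical. Put $\varepsilon=\theta/20$ and take $C$ large. On the event of Lemma C.1, there are vectors $\bar a_u\in\mathbb R^k$ with $\|a_i-\bar a_{u_i}\|\le\varepsilon/\sqrt m$ for all $i$.

The matrix $\bar A$ with rows $\bar a_{u_i}$ is within $\varepsilon$ of $A$ in operator norm, so its singular values lie in $[1-\varepsilon,1+\varepsilon]$. The $k\times k$ matrix $T$ with rows $\sqrt{m_u}\,\bar a_u$ satisfies $T^{\mathsf T}T=\bar A^{\mathsf T}\bar A$. Hence $T$ is within $\varepsilon$ of an orthogonal matrix. Denoting the rows of that matrix by $o_u$, we get
$$\big\|a_i-o_{u_i}/\sqrt{m_{u_i}}\big\|\le2\varepsilon/\sqrt{m_{u_i}}.$$
Since the $o_u$ are orthonormal,
$$\frac{\|a_i-a_{i'}\|}{(\|a_i\|+\|a_{i'}\|)/2}\ \begin{cases}\le\dfrac{4\varepsilon}{1-2\varepsilon}<\theta&\text{if }u_i=u_{i'},\\[2ex]\ge\dfrac{\sqrt2-4\varepsilon}{1+2\varepsilon}>1&\text{if }u_i\ne u_{i'}.\end{cases}$$
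The components are therefore the true classes. Let $\mathcal E$ be the event that $\mathcal G$ holds and both partitions are recovered. We have shown that $\mathbb P(\mathcal E^c)\le3n^{-3}\le1/N$.

**Counting bits.** Let $\Delta_1$ and $\Delta_2$ be the two redundancies in (3.2). On $\mathcal E$, the estimated blocks are the true blocks in some order. By the choice of labels, the estimated latents cost at most $\mathsf{len}(\mathsf Z(\mathbf u))+\mathsf{len}(\mathsf Z(\mathbf v))$. Since $\log k\le m\le n$, this sum has expectation at most
$$H(\mathbf u,\mathbf v)+(m+n)\Delta_2\log k\le H(\mathbf u,\mathbf v)+2N\Delta_2.$$

Given latents in $\mathcal G$, the true block $(u,v)$ is an i.i.d. sample from $Q(\cdot|u,v)$ of length $m_un_v\ge c_0^2N/4$. The expected cost of all blocks on $\mathcal G$ is thus at most
$$\sum_{u,v}\mathbb E[m_un_v]\big(H(X|U=u,V=v)+\Delta_1\log|\mathcal X|\big)=H(\mathbf X|\mathbf u,\mathbf v)+N\Delta_1\log|\mathcal X|.$$

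The two entropies add up to $H(\mathbf X)+H(\mathbf u,\mathbf v|\mathbf X)$. On $\mathcal E$, the table determines the latents up to two permutations of $\mathcal L$. Fano's argument therefore gives, for large $C$,
$$H(\mathbf u,\mathbf v|\mathbf X)\le1+2\log k!+\mathbb P(\mathcal E^c)(m+n)\log k\le\log N.$$
Add the header and divide by $N\log|\mathcal X|\ge N$. The event $\mathcal E^c$ contributes at most $1/N$ to the expected rate, and (3.2) follows. ∎

## Appendix D. Proof of Proposition 3.4

This appendix serves only to compare hypotheses. It is not used in the proofs above.

**(a)** We need to control the term $(\log n)/m$ in (3.1). If $m\ge c_1n$, it is at most $c_1^{-1/2}(\log n)/\sqrt{mn}$, as required.

In the second case, it suffices to show that $\sigma\ge c_1\sqrt{(\log n)/m}$ for some constant $c_1>0$. Let $d$ be the least distance between distinct points of $\psi(\mathcal X)\cup\{0\}$.

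If $\nu\ge d/2$, then (3.3) and $m\ge(\log n)^2$ give
$$\sigma\ge\frac{d}{2c\sqrt{\log n}}\ge\frac d{2c}\sqrt{\frac{\log n}m}.$$

If $\nu<d/2$, let $Y=\psi(X)$ with $X\sim Q(\cdot|u,v)$. Either $Y=0$ or $|Y|\ge d$, so $|Y-\mathbb EY|\ge|Y|/2$. Hence $\sigma^2\ge\mathbb EY^2/4\ge d|\mathbb EY|/4$. This gives
$$C'\sigma\sqrt{(\log n)/m}\le\mu\le k\nu\le4k\sigma^2/d,$$
and we divide by $\sigma>0$.

**(b)** Take $k=2$, uniform latents, $\mathcal X=\{0,1\}$ and $\psi(x)=x$. Let $X_{ij}$ equal $\mathbf 1\{u_i=v_j\}$, flipped with probability $p=\lambda/\log n$. Fix $\lambda>c^{-2}$ and a large integer $m>(C'^2\lambda)\vee(3/\theta)$, and let $n\to\infty$. Then $\mu,\nu\to1$ and $\sigma^2\log n\to\lambda$, so (3.3) holds for large $n$.

Let $\mathsf Z$ be the frequency-based arithmetic coder. On a word of length $\ell$, it spends $\ell$ times the empirical entropy plus $O(\log\ell)$ bits. Since $H(\mathbf X)/N\le1/m+o(1)$, the claimed upper bound on the rate is $O((\log m)/m)+o(1)$.

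With probability at least $1/2$, both row classes $I_1,I_2$ have size at least $m/3$. Condition on such row latents. With probability tending to one, every $x\in\{0,1\}^m$ occurs as a column, because $np^m\to\infty$. Moreover, in probability,
$$MM^{\mathsf T}/n\to\tfrac12\big(\mathbf 1_{I_1}\mathbf 1_{I_1}^{\mathsf T}+\mathbf 1_{I_2}\mathbf 1_{I_2}^{\mathsf T}\big).$$

Let $S$ be the diagonal matrix of the top two singular values, and let $x_j$ be column $j$. Then $b_j=S^{-1}A^{\mathsf T}x_j$, and $nAS^{-2}A^{\mathsf T}$ converges to the pseudoinverse of the limit above. It follows that, uniformly in $j$ and $j'$,
$$\tfrac n2\langle b_j,b_{j'}\rangle=\langle f(x_j),f(x_{j'})\rangle+o(1),$$
where $f(x)\in[0,1]^2$ lists the fractions of ones of $x$ in $I_1$ and $I_2$.

Flipping one bit at a time moves $f$ from $(1,0)$ through $(1,1)$ to $(0,1)$. The steps have length at most $3/m<\theta$, and all points on this path have norm at least $1$. So all noiseless columns, of both classes, lie in one component.

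This component contains a fraction $1-o(1)$ of the columns. Within it, every row has a fraction $1/2+o(1)$ of ones, so the rate is $1-o(1)$. Hence $\liminf\mathbb E\,\mathsf R_{\rm lat}\ge1/2$, which contradicts the claimed bound when $m$ is large. ∎
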